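\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\rank}{rank}

\title[Gr\"obner bases for Schubert patch ideals]{A short proof of the Gr\"obner basis theorem for Schubert patch ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schubert patch ideals define type $A$ Schubert varieties in the standard affine charts of the flag variety. E.~Neye used liaison theory to prove A.~Yong's conjecture that their essential minors form Gr\"obner bases. We give a short, self-contained proof over any field, including the fact that the initial ideal is squarefree with vertex decomposable complex. The inductive step consists of a rank argument about two adjacent columns and a comparison of degrees in one variable. The same induction proves the Gr\"obner basis theorem of A.~Woo and A.~Yong for Kazhdan--Lusztig ideals.
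\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$, and write $B_-$ and $B_+$ for the lower and upper triangular subgroups of $G=GL_n(\K)$. For $v\in S_n$, the matrices $uv$ with $u$ upper unitriangular give an affine chart of the flag variety $B_-\backslash G$. The part of the Schubert variety $X_w=\overline{B_-\backslash B_-wB_+}$ in this chart is a \textbf{Schubert patch} \cite{Knutson}. Its equations are minors of the matrix $uv$, and they generate the \textbf{Schubert patch ideal} $Q_{v,w}$ (see \cite{InskoYong,Neye}). Killing the variables that lie to the right of a $1$ in this matrix produces the \textbf{Kazhdan--Lusztig ideal} $I_{v,w}$ of \cite{WY08}. In both cases W.~Fulton's \emph{essential} minors \cite{Fulton} suffice as generators.

The following conjecture is recorded in \cite{Neye}.

\begin{conjecture*}[A.~Yong]
For all $v,w\in S_n$, the essential minors are a Gr\"obner basis of $Q_{v,w}$.
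\end{conjecture*}

E.~Neye proved it, in the form below. Our purpose is to give a simpler proof.

\begin{mthm*}[{\cite[Section 4]{Neye}}]
For all $v,w\in S_n$, the essential minors are a Gr\"obner basis of $Q_{v,w}$ for the lexicographic order of Section~\ref{sec:patch}. The initial ideal is squarefree, and its simplicial complex is vertex decomposable.
\end{mthm*}

This is a special case of Theorem~\ref{thm:main}. The corresponding theorem for Schubert determinantal ideals is due to Knutson and Miller \cite{KM05}. Woo and Yong \cite{WY12} extended it to Kazhdan--Lusztig ideals, using subword complexes and the Kostant--Kumar recursion in equivariant $K$-theory. Knutson \cite{Knutson} had already degenerated Schubert patches to subword complexes, which are vertex decomposable \cite{KM04}, and Elek and Huang \cite{EH} rely on his work in their extension of \cite{WY12} to affine type $A$. Neye's proof adapts the Hilbert function method of Gorla, Migliore and Nagel \cite{GMN} to a positive multigrading. It matches the generators of three ideals case by case, and it builds a module isomorphism from Grassmann--Pl\"ucker relations and the primality of patch ideals.

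We keep the induction of \cite{Knutson,WY12,Neye}, which passes from $(v,w)$ to $(vs_b,w)$ and $(vs_b,ws_b)$ at a descent $b$ of $v$. It is a geometric vertex decomposition in the sense of \cite{KMY}. Our key lemma (Lemma~\ref{lem:key}) is modelled on the criterion of Klein and Rajchgot \cite[Corollary~4.13]{KR}, who reduce the liaison method to one ideal containment. The simplification comes from three changes.
\begin{itemize}
\item We prove the key lemma by comparing degrees in a single variable, so no grading or Hilbert function is needed.
\item Purity of the initial complex is part of the inductive statement. It takes the place of primality, and lets us test the required containment over fields. There, a rank argument about two columns replaces the Pl\"ucker relations.
\item We allow any of the variables to the right of the $1$s to be zero. The smaller matrix can then be chosen with a standard basis vector as its column $b$, and the generators are matched by linearity of the determinant in that column.
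\end{itemize}
The proof uses only linear algebra, the definition of an initial ideal, and the fact that the radical of an ideal is the intersection of the primes containing it. None of the results cited above is assumed.

\subsection*{Structure of the paper}
Section~\ref{sec:background} sets up notation and reduces from defining minors to essential ones. Section~\ref{sec:key} contains the key lemma. In Section~\ref{sec:main} we prove the Main Theorem, and then specialize to Kazhdan--Lusztig and Schubert determinantal ideals.

\section{Background on Permutations and Patch Ideals}\label{sec:background}

For a matrix $A$, we write $A_j$ for its $j$th column and $A_{p\times q}$ for its northwest $p\times q$ submatrix. The ideal generated by its $t\times t$ minors is $I_t(A)$, which is zero if there are none. The standard basis column vectors are $e_1,\dots,e_n$. Leading monomials and initial ideals are denoted by $\init$.

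\subsection{Permutations}
For $w\in S_n$, let $\ell(w)$ be its length and put
\[
r_w(p,q)=\#\{j\le q : w(j)\le p\},\qquad D(w)=\{(p,q): p<w(q),\ q<w^{-1}(p)\}.
\]
Thus $D(w)$ is the \textbf{Rothe diagram} of $w$. A box $(p,q)\in D(w)$ is \textbf{essential} if neither $(p+1,q)$ nor $(p,q+1)$ is in $D(w)$. Let $s_b$ be the transposition of $b$ and $b+1$. We will use that
\[
r_w(p,q)\le r_w(p,q+1)\le r_w(p,q)+1,\qquad\text{and}\qquad r_{ws_b}(p,q)=r_w(p,q)\ \text{ for } q\ne b.
\]

\begin{lem}\label{lem:ascent}
If $w(b)<w(b+1)$, then $w$ has no essential box in column $b$.
\end{lem}

\begin{proof}
Let $(p,b)\in D(w)$. Then $p<w(b)<w(b+1)$, so $w^{-1}(p)\neq b+1$. Hence $w^{-1}(p)>b+1$, and $(p,b+1)\in D(w)$.
\end{proof}

\subsection{Patch matrices and their ideals}\label{sec:patch}

\begin{defn}\label{def:patch}
Let $R$ be a polynomial ring over $\K$ in finitely many variables, with a term order. An $n\times n$ matrix $Z$ over $R$ is a \textbf{patch matrix for $v\in S_n$} if the following hold.
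\begin{enumerate}
\item Column $j$ has a $1$ in row $v(j)$ and zeros below it.
\item The entries in $D(v)$ are variables. Every other entry above a $1$ is a variable or zero. No variable occurs twice.
\item The term order first compares monomials lexicographically in the variables in $D(v)$. These are listed by columns from right to left, and from top to bottom within a column.
\end{enumerate}
For $w\in S_n$, put
\[
Q(Z,w)=\sum_{1\le p,q\le n} I_{r_w(p,q)+1}(Z_{p\times q}).
\]
A \textbf{defining minor} of $(Z,w)$ is a minor of some $Z_{p\times q}$ of any size greater than $r_w(p,q)$. An \textbf{essential minor} is one of size $r_w(p,q)+1$ with $(p,q)$ an essential box of $w$. We write $M(Z,w)$ for the ideal generated by the leading monomials of the nonzero defining minors.
\end{defn}

By Laplace expansion every defining minor lies in $Q(Z,w)$, so $M(Z,w)\subseteq\init Q(Z,w)$.

Let $Z^{(v)}$ be the matrix satisfying (1) that has a variable $z_{ij}$ in every position above a $1$. Order the monomials in these variables lexicographically. The variables in $D(v)$ come before the others, and within each of the two groups $z_{ij}\succ z_{i'j'}$ if $j>j'$, or if $j=j'$ and $i<i'$. This is the order used in \cite{Neye}. It makes $Z^{(v)}$ a patch matrix, and by definition $Q_{v,w}=Q(Z^{(v)},w)$. Setting the variables outside $D(v)$ to zero gives another patch matrix $X^{(v)}$, and $I_{v,w}=Q(X^{(v)},w)$.

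\subsection{Leading monomials of minors}
A \textbf{transversal} of a patch matrix is a set of positions of nonzero entries, no two in the same row or column. Its \textbf{monomial} is the product of these entries, and is squarefree. A transversal is determined by its rows and its monomial: the monomial locates the variables used, and each remaining row must contribute its only $1$.

Consequently no terms cancel in the expansion of a minor. The leading monomial of a nonzero minor is therefore the largest monomial of a transversal on its rows and columns. We call that transversal \textbf{leading}. Every subset of a leading transversal is again leading, for the minor on its own rows and columns. Indeed, replacing the subset by a transversal with a larger monomial would increase the monomial of the whole. The empty transversal belongs to the empty minor, which is $1$.

The first assertion below is \cite[Lemma 3.10]{Fulton}. The same argument gives the second.

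\begin{lem}\label{lem:essential}
The essential minors of $(Z,w)$ generate $Q(Z,w)$, and the leading monomials of the nonzero ones generate $M(Z,w)$.
\end{lem}

\begin{proof}
Start with a northwest $p\times q$ rectangle and write $r$ for the value of $r_w$ at its corner. Unless the rectangle is empty or its corner is essential, one of two moves applies.
\begin{enumerate}
\item[(i)] If $(p,q)\notin D(w)$, then $w^{-1}(p)\le q$ or $w(q)\le p$. Remove the last row or the last column accordingly. This lowers $r$ by one.
\item[(ii)] If $(p,q)\in D(w)$, move the corner to $(p+1,q)$ or $(p,q+1)$, staying in $D(w)$. This leaves $r$ unchanged.
\end{enumerate}
No move (i) follows a move (ii), so the process stops. Each move can only enlarge the ideal $I_{r+1}$ of the rectangle; for (i), expand along the removed line. This ideal is zero for an empty rectangle, and the first assertion follows.

Now let $T$ be the leading transversal of a nonzero defining minor in the starting rectangle. At each move (i), delete from $T$ its position in the removed line, if it has one. Then $T$ remains a leading transversal in the rectangle, with more than $r$ elements. So the rectangle never becomes empty, and the process stops at an essential box. Any $r+1$ elements of $T$ then form the leading transversal of an essential minor, whose leading monomial divides that of the original minor.
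\end{proof}

\subsection{Simplicial complexes}
For a set $F$ of variables, let $m_F$ be their product. The complex of a squarefree monomial ideal $A$ is $\Delta(A)=\{F: m_F\notin A\}$. It is void if $A$ is the unit ideal. The \textbf{deletion} of a vertex $x$ consists of the faces not containing $x$, and its \textbf{link} consists of the sets $F\setminus\{x\}$ for faces $F$ containing $x$.

A complex is \textbf{pure} if its facets (maximal faces) all have the same size. A pure complex $\Delta$ is \textbf{vertex decomposable} if it is void, or a simplex (possibly $\{\emptyset\}$), or has a vertex whose deletion and link are vertex decomposable of dimensions $\dim\Delta$ and $\dim\Delta-1$. A cone over a vertex decomposable complex is vertex decomposable, by induction using the same vertices.

\section{The Key Lemma}\label{sec:key}

The next lemma is the variant of \cite[Corollary 4.13]{KR} that we need. No homogeneity is assumed.

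\begin{lem}\label{lem:key}
Let $S$ be a polynomial ring over $\K$, and give $R=S[z]$ a term order that compares the exponent of $z$ first. Given an ideal $N\subseteq S$ and elements $g_1,\dots,g_k,h_1,\dots,h_k\in S$, put
\[
J=N+\langle g_1,\dots,g_k\rangle\subseteq S,\qquad I=NR+\langle zg_1+h_1,\dots,zg_k+h_k\rangle\subseteq R.
\]
Assume the following.
\begin{enumerate}
\item[(a)] The ideal $\init N$ is squarefree, and $m_F\in\init J$ for every facet $F$ of $\Delta(\init N)$.
\item[(b)] For every prime $P\supseteq N$ of $S$, the vectors $(g_i)$ and $(h_i)$ are linearly dependent over the fraction field of $S/P$.
\end{enumerate}
Then $\init I\subseteq (\init N)R+z(\init J)R$.
\end{lem}

\begin{proof}
We first show that, for $c_1,\dots,c_k\in S$,
\begin{equation}\label{eq:syzygy}
\sum c_ig_i\in N\quad\Longrightarrow\quad\sum c_ih_i\in N.
\end{equation}
Suppose this fails. Choose $h\in\sum c_ih_i+N$ with the smallest possible leading monomial, so that $\init h\notin\init N$. As $\init N$ is squarefree, the variables of $\init h$ lie in a facet $F$ of $\Delta(\init N)$. By (a), some $g\in J$ has $\init g=m_F$. The leading monomial of each power of $gh$ involves only variables of $F$, so no power of $gh$ lies in $N$. Hence some prime $P\supseteq N$ contains neither $g$ nor $h$.

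Since $g\notin P$, the vector $(g_i)$ is nonzero modulo $P$. By (b), $(h_i)=\lambda(g_i)$ for some $\lambda$ in the fraction field of $S/P$. In that field $h=\sum c_ih_i=\lambda\sum c_ig_i=0$. This contradicts $h\notin P$ and proves \eqref{eq:syzygy}.

Now let $f\in I$ be nonzero, with degree $d$ in $z$ and top coefficient $f_d\in S$. Then $\init f=z^d\init f_d$, so we are done if $f_d\in N$. Assume $f_d\notin N$. For suitable $a_i\in R$ we have
\[
f=zG+H\quad\text{in } (S/N)[z],\qquad\text{where } G=\sum a_ig_i,\quad H=\sum a_ih_i .
\]
By \eqref{eq:syzygy}, whenever a coefficient of $G$ vanishes in $S/N$, so does the corresponding coefficient of $H$. As $f$ is nonzero in $(S/N)[z]$, so is $G$, and $\deg H\le\deg G$ there. Thus $f$ and $zG$ have the same top term in $(S/N)[z]$. It follows that $d\ge1$ and $f_d\in J$, so $\init f\in z(\init J)R$.
\end{proof}

\section{Gr\"obner Bases for Schubert Patch Ideals and their Specializations}\label{sec:main}

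\subsection{Schubert patch ideals}
Let $Z$ be a patch matrix over $R$ for a permutation $v\neq\mathrm{id}$. Let $b$ be the largest index with $v(b)>v(b+1)$, and put $a=v(b+1)$. Since $a<v(b+2)<\dots<v(n)$ and $a<v(b)$, we have
\begin{equation}\label{eq:left}
v^{-1}(i)<b\qquad\text{for all } i<a.
\end{equation}
The diagram $D(v)$ has no boxes to the right of column $b$, and by \eqref{eq:left} its top box in column $b$ is $(a,b)$. So the entry $z=Z_{a,b}$ is the variable whose exponent is compared first. Write $R=S[z]$, where $S$ is the polynomial ring in the other variables, with the restricted order. Define a matrix $Z'$ over $S$ by
\[
Z'_b=e_a,\qquad Z'_{b+1}=Z_b-ze_a,\qquad Z'_j=Z_j\quad\text{for } j\ne b,b+1.
\]
The diagram $D(vs_b)$ is obtained from $D(v)$ by deleting $(a,b)$ and moving the other boxes of column $b$ to column $b+1$. The variables in these boxes move in the same way, and their order in Definition~\ref{def:patch}(3) is unchanged. Hence $Z'$ is a patch matrix for $vs_b$.

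We first compare $Z$ and $Z'$ on rectangles that do not end in column $b$.

\begin{lem}\label{lem:off}
Let $q\ne b$ and $t\ge1$.
\begin{enumerate}
\item $I_t(Z_{p\times q})=I_t(Z'_{p\times q})R$.
\item For every nonzero $t\times t$ minor $\delta'$ of $Z'_{p\times q}$, there is a nonzero minor $\delta$ of $Z_{p\times q}$, of size at least $t$, such that $\init\delta$ divides $\init\delta'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q<b$ the two submatrices are equal, so let $q>b$. For any $k$, the columns $v^{-1}(1),\dots,v^{-1}(k)$ of $Z$ vanish below row $k$, and form a unitriangular matrix in rows $1,\dots,k$.

(1) Take $k=a-1$. By \eqref{eq:left}, the vectors $e_1,\dots,e_{a-1}$ are $R$-linear combinations of $Z_1,\dots,Z_{b-1}$. So invertible operations on the first $b+1$ columns turn $Z_{b+1}$ into $e_a$, then turn $Z_b$ into $Z_b-ze_a$, and finally exchange the two. These operations take $Z_{p\times q}$ to $Z'_{p\times q}$ and preserve ideals of minors.

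(2) Take $k=\min(a,p)$. Delete from the leading transversal of $\delta'$ its positions in rows $1,\dots,k$. What remains is the leading transversal of a nonzero minor $\delta_0$ of size at least $t-k$, and $\init\delta_0$ divides $\init\delta'$. (If $k=p$, then $\delta_0$ is the empty minor.) Below row $a$, the matrices $Z$ and $Z'$ differ only by the exchange of columns $b$ and $b+1$. So $\pm\delta_0$ is also a minor of $Z_{p\times q}$ lying below row $k$. Being nonzero, it uses none of the columns $v^{-1}(1),\dots,v^{-1}(k)$, all of which have index at most $b+1\le q$. Adjoin these columns and the rows $1,\dots,k$. The resulting submatrix is block triangular of size at least $t$, and its determinant is $\delta=\pm\delta_0$.
\end{proof}

We turn to the rectangles ending in column $b$. Fix $w\in S_n$, write $r=r_w$, and put
\[
N=\sum_{p}\ \sum_{q\ne b} I_{r(p,q)+1}(Z'_{p\times q})\subseteq S.
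\]
List, for all $p$, the minors of $Z'_{p\times b}$ of size $r(p,b)+1$ that use column $b$, and call them $g_1,\dots,g_k$. Let $h_i$ be obtained from $g_i$ by using the column $Z'_{b+1}$ in place of $Z'_b$. Since $Z_b=zZ'_b+Z'_{b+1}$, the minor of $Z$ on the rows and columns of $g_i$ is $zg_i+h_i$.

The minors of size $r(p,b)+1$ in the $p\times b$ rectangle that avoid column $b$ are the same for $Z$ and $Z'$. They lie in $N$, because $r(p,b)\ge r(p,b-1)$. With Lemma~\ref{lem:off}(1), this gives
\begin{equation}\label{eq:gens}
Q(Z',w)=N+\langle g_1,\dots,g_k\rangle,\qquad Q(Z,w)=NR+\langle zg_1+h_1,\dots,zg_k+h_k\rangle .
\end{equation}

\begin{lem}\label{lem:dependent}
For every prime $P\supseteq N$ of $S$, the vectors $(g_i)$ and $(h_i)$ are linearly dependent over the fraction field of $S/P$.
\end{lem}

\begin{proof}
Let $A$ be the image of $Z'$ over this field. Then $\rank A_{p\times q}\le r(p,q)$ for $q\ne b$, and in particular $\rank A_{p\times(b-1)}\le r(p,b)$. Let $p_0$ be the largest $p\ge 0$ for which $\rank A_{p\times(b-1)}=r(p,b)$; equality does hold for $p=0$. Then
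\[
\rank A_{p_0\times(b+1)}\le r(p_0,b+1)\le r(p_0,b)+1=\rank A_{p_0\times(b-1)}+1 .
\]
So there is $(\alpha,\beta)\ne(0,0)$ such that, in the first $p_0$ rows, the column $\alpha A_b+\beta A_{b+1}$ is a linear combination of $A_1,\dots,A_{b-1}$. Consider the matrix
\[
C=\bigl(A_1\ \ \cdots\ \ A_{b-1}\ \ \ \alpha A_b+\beta A_{b+1}\bigr).
\]
For $p\le p_0$ we have $\rank C_{p\times b}=\rank A_{p\times(b-1)}\le r(p,b)$. For $p>p_0$ we have $\rank C_{p\times b}\le\rank A_{p\times(b-1)}+1\le r(p,b)$, by the maximality of $p_0$. Each $\alpha g_i+\beta h_i$ is a minor of some $C_{p\times b}$ of size $r(p,b)+1$, so it vanishes.
\end{proof}

\begin{ex}
We illustrate the construction on the pair $v=34512$, $w=14325$ from \cite{Neye}. Here $b=3$, $a=1$, $z=z_{13}$, and
\[
Z=Z^{(v)}=\begin{pmatrix}
z_{11}&z_{12}&z_{13}&1&z_{15}\\
z_{21}&z_{22}&z_{23}&0&1\\
1&z_{32}&z_{33}&0&0\\
0&1&z_{43}&0&0\\
0&0&1&0&0
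\end{pmatrix},\qquad
Z'=\begin{pmatrix}
z_{11}&z_{12}&1&0&z_{15}\\
z_{21}&z_{22}&0&z_{23}&1\\
1&z_{32}&0&z_{33}&0\\
0&1&0&z_{43}&0\\
0&0&0&1&0
\end{pmatrix}.
\]
One finds $N=\langle z_{12}-z_{11}z_{32},\ z_{22}-z_{21}z_{32}\rangle$. The $2\times3$ rectangle gives $(g_1,g_2)=(-z_{21},-z_{22})$ and $(h_1,h_2)=(z_{11}z_{23},z_{12}z_{23})$. Modulo $N$ both vectors are multiples of $(1,z_{32})$, and the one remaining pair $g_3,h_3$ vanishes. We have $\init N=\langle z_{12},z_{22}\rangle$ and $\init Q(Z',w)=\langle z_{12},z_{22},z_{21}\rangle$. Formula \eqref{eq:recursion} below then gives $\init Q_{v,w}=\langle z_{12},z_{22},z_{13}z_{21}\rangle$.
\end{ex}

The Main Theorem is the case $Z=Z^{(v)}$ of the following result.

\begin{thm}\label{thm:main}
Let $v,w\in S_n$, and let $Z$ be a patch matrix for $v$ over $R$. The essential minors of $(Z,w)$ form a Gr\"obner basis of $Q(Z,w)$. The initial ideal is squarefree, its complex is vertex decomposable, and every facet omits exactly $\ell(w)$ variables of $R$.
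\end{thm}

\begin{proof}
Write $Q=Q(Z,w)$ and $M=M(Z,w)$. We know that $M\subseteq\init Q$ and that $M$ is squarefree. By Lemma~\ref{lem:essential}, it suffices to prove that $\init Q\subseteq M$ and that $\Delta=\Delta(M)$ has the stated properties. We use induction on $\ell(v)$.

Let $v=\mathrm{id}$, so that $Z$ is unitriangular. If $w=\mathrm{id}$, there are no defining minors, $Q=0$, and $\Delta$ is the simplex on all variables. Otherwise $r_w(p,p)<p$ for some $p$. Then $\det Z_{p\times p}=1$ is a defining minor, $M=R$, and $\Delta$ is void.

Let $v\ne\mathrm{id}$, and keep the notation above. The theorem holds for $Z'$, since $\ell(vs_b)<\ell(v)$. Let $u$ be whichever of $w$ and $ws_b$ satisfies $u(b)<u(b+1)$. The functions $r_u$ and $r_w$ agree off column $b$, and $u$ has no essential box in column $b$ by Lemma~\ref{lem:ascent}. So $N=Q(Z',u)$ by Lemma~\ref{lem:essential}. By induction, $\init N$ is generated by leading monomials of minors of size $r_w(p,q)+1$ in matrices $Z'_{p\times q}$ with $q\ne b$. Lemma~\ref{lem:off}(2) now gives
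\begin{equation}\label{eq:NinM}
\init N\subseteq M .
\end{equation}
Put $\Delta_N=\Delta(\init N)$, a complex on the variables of $S$.

\smallskip
\emph{Case 1: $u=w$.} No essential box of $w$ lies in column $b$, so $Q=NR$ by Lemmas~\ref{lem:essential} and~\ref{lem:off}(1). Hence $\init Q=(\init N)R\subseteq M$. The complex $\Delta$ is the cone over $\Delta_N$ with apex $z$, and it inherits the stated properties.

\smallskip
\emph{Case 2: $u=ws_b$.} Now $\ell(u)=\ell(w)-1$. Put $J=Q(Z',w)\supseteq N$ and $\Delta_J=\Delta(\init J)$. By induction, every facet of $\Delta_N$ omits $\ell(w)-1$ variables of $S$, while every face of $\Delta_J$ omits at least $\ell(w)$. So no facet of $\Delta_N$ is a face of $\Delta_J$, which is hypothesis (a) of Lemma~\ref{lem:key}. Hypothesis (b) is Lemma~\ref{lem:dependent}. In view of \eqref{eq:gens}, we obtain
\[
\init Q\subseteq(\init N)R+z(\init J)R .
\]
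By induction, $\init J$ is generated by the leading monomials of the nonzero essential minors of $(Z',w)$. Each such minor lies in $N$ or is some $g_i$. In the first event its leading monomial is in $M$ by \eqref{eq:NinM}. In the second, $z\init g_i=\init(zg_i+h_i)\in M$. So the right-hand side above is contained in $M$, and
\begin{equation}\label{eq:recursion}
\init Q=M=(\init N)R+z(\init J)R .
\end{equation}

By \eqref{eq:recursion} and $\init N\subseteq\init J$, the faces of $\Delta$ are the faces of $\Delta_N$ and the sets $F\cup\{z\}$ with $F\in\Delta_J$. Facets of $\Delta_N$, and sets $F\cup\{z\}$ with $F$ a facet of $\Delta_J$, all omit exactly $\ell(w)$ variables of $R$. Hence so does every facet of $\Delta$, and $\Delta$ is pure. If $\Delta_J$ is void, then $\Delta=\Delta_N$. Otherwise $z$ is a vertex with deletion $\Delta_N$ and link $\Delta_J$, of dimensions $\dim\Delta$ and $\dim\Delta-1$. In both situations $\Delta$ is vertex decomposable by induction.
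\end{proof}

\subsection{Kazhdan--Lusztig ideals and Schubert determinantal ideals}
Since $X^{(v)}$ is a patch matrix, the theorem of Woo and Yong \cite[Main Theorem 2.1]{WY12} needs no separate argument. We also recover the comparison of initial ideals in \cite[Section 4.3]{Neye}.

\begin{cor}\label{cor:KL}
For all $v,w\in S_n$, the essential minors form a Gr\"obner basis of $I_{v,w}$. The ideals $\init I_{v,w}$ and $\init Q_{v,w}$ have the same minimal monomial generators.
\end{cor}

\begin{proof}
For the first assertion, apply Theorem~\ref{thm:main} to $X^{(v)}$. For the second, the proof of the theorem computes $\init Q(Z,w)$ by a recursion: Case 1 or \eqref{eq:recursion}, starting from the zero or unit ideal. By induction, the generators it produces are products of variables in $D(v)$, and the boxes involved depend only on $v$ and $w$.
\end{proof}

Finally, following \cite{WY12}, let $v\in S_{2n}$ exchange $i$ and $n+i$ for $1\le i\le n$, and regard $w\in S_n$ as an element of $S_{2n}$ fixing $n+1,\dots,2n$. The northwest $n\times n$ block of $X^{(v)}$ is a generic matrix containing all the variables, and $I_{v,w}$ is the Schubert determinantal ideal of $w$. Our order selects the antidiagonal term of every minor of this block. Corollary~\ref{cor:KL} thus contains the Gr\"obner basis statement of \cite[Theorem B]{KM05} for this order.

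\end{document}
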